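\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\lochom}{\textup{C}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Visible closed geodesics on cylinders]
{Visible closed geodesics on complete cylinders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    In this note, we give a short and self-contained proof of a theorem of
    Allais and Soethe, which lists five conditions forcing a complete
    Riemannian cylinder with isolated closed geodesics to carry infinitely
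    many homologically visible ones. All five cases follow from one mountain
    pass argument, which does not use the iteration theorems of Bott,
    Gromoll-Meyer, Bangert or Bangert-Klingenberg.
\end{abstract}
\maketitle

\section{Introduction}

Variational methods detect a closed geodesic again at each of its iterates,
and the hard part of a multiplicity theorem is usually to tell new geodesics
from iterates of old ones. For closed surfaces, the work of Franks and Bangert
on the sphere \cite{Fra92,Ban93} completed the proof that there are always
infinitely many. A complete cylinder, in contrast, can carry any finite number
of closed geodesics. Bangert showed that it carries infinitely many when its
area is finite \cite{Ban80}. In 2020, Allais and Soethe found that one or two
closed geodesics of a suitable kind already force the same conclusion
\cite{AS20}. Our aim is to give a simpler proof of their theorem.

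Let $S^1:=\R/\Z$, let $M\simeq S^1\times\R$ be a complete Riemannian cylinder
and let $E:\Lambda M\to\R$ be the energy on its free loop space. We say that
$M$ has isolated closed geodesics if the critical circle $S^1\cdot c$ of each
closed geodesic $c$ is isolated in the critical set of $E$. We call $c$
homologically visible, or just visible, if this circle has non-trivial local
homology (Section~\ref{se:preliminaries} recalls the definitions). Closed
geodesics count as distinct when their images differ.

\begin{thm}[{\cite[Theorem~1.1]{AS20}}]\label{thm:main}
    Suppose that a complete Riemannian cylinder $M$ with isolated closed
    geodesics carries at least one of the following:
    \begin{enumerate}[1.]
        \item\label{it:contractible} a contractible closed geodesic,
        \item\label{it:self} a closed geodesic with a self-intersection,
        \item\label{it:two} two distinct closed geodesics with a common point,
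        \item\label{it:mind} a closed geodesic whose average index is not zero,
        \item\label{it:visible} two distinct homologically visible closed
            geodesics.
    \end{enumerate}
    Then $M$ carries infinitely many distinct homologically visible closed
    geodesics.
\end{thm}

The last case settles a question of Abbondandolo:

\begin{cor}[\cite{AS20}]
    On a complete Riemannian cylinder with isolated closed geodesics, the
    number of distinct homologically visible closed geodesics is $0$, $1$ or
    $\infty$.
\end{cor}

We say that a curve \emph{grazes} a set $K\subset M$ if it meets $K$ and is a
uniform limit of curves disjoint from $K$. A non-empty compact set $K$ is a
\emph{barrier} if it is grazed by no geodesic segment with endpoints outside
$K$, and by no non-contractible closed geodesic. A barrier need not separate
the two ends of $M$. We will exhibit a barrier in each of the five cases, and
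conclude by the following variant of Bangert's theorem on cylinders with
convex ends \cite[Theorem~3, Remark~2]{Ban80}.

\begin{thm}\label{thm:barrier}
    In a complete Riemannian cylinder with isolated closed geodesics, every
    barrier is met by infinitely many distinct closed geodesics that are
    non-contractible and homologically visible.
\end{thm}

The proof in \cite{AS20} rests on Bangert's theorem that high iterates of an
isolated closed geodesic on a surface are not mountain passes
\cite[Theorem~2]{Ban80}. In addition, case~\ref{it:contractible} requires a
separate minimization, case~\ref{it:mind} requires Bott's iteration theory
\cite{Bot56} and a chain of geodesic chords, and case~\ref{it:visible}
requires further variational arguments and the theorems of Gromoll-Meyer
\cite{GM69} and Bangert-Klingenberg \cite{BK83}. Two observations replace all
of this. First, if $e_n$ is the mountain pass energy for loops of degree $n$
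crossing a barrier, then the sequence $e_n/n^2$ has no smallest term. As the
ratio $E/\deg^2$ is unchanged by iteration, this yields infinitely many closed
geodesics with no local study of their iterates. Second, a simple closed
geodesic has a collar of one of three types. One collar of the first type
gives a barrier, and so do two collars of the second. A collar of the third
type carries a flow that shortens curves, which makes all the iterates
invisible at once. Our argument depends on the degree, and we do not treat the
companion result of \cite{AS20} on planes.

Let us indicate where the tools come from. The mountain pass between the two
ends, and the device of moving an iterated loop one turn at a time, are due to
Bangert \cite{Ban80} (see also \cite{BK83}). Bangert and Hingston compared
min-max values of different degrees on closed manifolds with fundamental group
$\Z$ \cite{BH84}, and our first observation is in the same spirit. The barriers
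of Section~\ref{se:contractible} are the sets considered in \cite{AS20}. The
shortening process is Birkhoff's \cite{Bir17}; it is applied to concave subsets
of non-compact manifolds by Dey \cite{Dey23}. Finally, the three types of
collars and their construction come from the theory of minimal hypersurfaces,
for which we refer to Song \cite{Son23} and to Bray, Brendle and Neves
\cite{BBN10}. Everything we need beyond textbook facts is proved below.

\subsection*{Organization of the paper}
Section~\ref{se:preliminaries} contains the notation and two standard lemmas.
Theorem~\ref{thm:barrier} is proved in Section~\ref{se:barrier}. We then find
a barrier in cases \ref{it:contractible}--\ref{it:two} in
Section~\ref{se:contractible}, in case~\ref{it:mind} in Section~\ref{se:mind}
and in case~\ref{it:visible} in Section~\ref{se:visible}.

\section{Preliminaries}\label{se:preliminaries}

From now on, $M$ is a complete Riemannian cylinder with isolated closed
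geodesics.

\subsection{Energy and degree}

Let $\Lambda M$ be the Hilbert manifold of $H^1$-loops $S^1\to M$. Components
of its open subsets are open and path-connected. Time shifts define a
continuous action of $S^1$ on $\Lambda M$ by isometries, which preserves the
energy
\[
    E(\gamma):=\int_0^1|\dot\gamma|^2\,\ud t .
\]
Closed geodesics are the non-constant critical points of $E$. We write
$\gamma^m(t):=\gamma(mt)$. The average index of a closed geodesic $c$ is
$\lim_m \ind(c^m)/m$, where $\ind$ is the Morse index of $E$. Every closed
geodesic is an iterate of a prime one, and self-intersections always refer to
the prime one. By uniqueness of geodesics, self-intersections are transverse,
and two closed geodesics either meet only transversally or are iterates of the
same prime geodesic, up to time shift and orientation.

We identify $M$ with $\C\setminus\{0\}$ as a smooth surface and let
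$\deg\gamma$ be the winding number of $\gamma$ around $0$. The loops of degree
$n$ form a component $\Lambda_n$ of $\Lambda M$. Since $E(c^m)=m^2E(c)$ and
$\deg c^m=m\deg c$, the ratio
\begin{equation}\label{eq:ratio}
    E(c)/(\deg c)^2
\end{equation}
depends only on the image of a non-contractible closed geodesic $c$.

\subsection{Birkhoff's shortening process}\label{se:Birkhoff}

Given a compact set $Y\subset M$ and $\kappa>0$, let
\[
    X:=\{\gamma\in\Lambda M \mid \gamma(S^1)\subset Y,\ E(\gamma)\leq\kappa\}.
\]
On a time interval of length $1/N$, a loop of energy at most $\kappa$ has
length at most $\sqrt{\kappa/N}$. We fix $N\geq2$ so that this bound is smaller
than $1$ and than the injectivity radius on the $1$-neighborhood of $Y$. For
$\gamma\in X$ and $s\in[0,\frac12]$, we obtain $D_s\gamma$ from $\gamma$ by
replacing its restriction to each interval $[\frac iN,\frac{i+2s}N]$ with the
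minimizing geodesic segment that has the same endpoints. For
$s\in[\frac12,1]$, we obtain $D_s\gamma$ from $D_{1/2}\gamma$ in the same way,
using the intervals $[\frac{i+1/2}N,\frac{i+2s-1/2}N]$. We set $D:=D_1$.

\begin{lem}\label{lem:Birkhoff}
    The homotopy $D_s:X\to\Lambda M$ is continuous and has the following
    properties.
    \begin{enumerate}[(a)]
        \item It fixes critical points and satisfies
            $E(D_s\gamma)\leq E(\gamma)$. If $\gamma$ is not critical, then
            $E(D\gamma)<E(\gamma)$.
        \item Every sequence in $X$ has a subsequence $(\gamma_j)$ that
            converges uniformly to some $\gamma\in X$, and then
            $D\gamma_j\to D\gamma$ in $\Lambda M$.
        \item If moreover
            $\limsup E(\gamma_j)\leq e\leq\liminf E(D\gamma_j)$, then
            $\gamma=D\gamma$ is a critical point of energy $e$.
    \end{enumerate}
\end{lem}

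\begin{proof}
    Each inserted segment depends smoothly on its endpoints, and has less
    energy than the arc it replaces unless the two coincide. This gives the
    inequality $E(D_s\gamma)\leq E(\gamma)$ and the continuity, also when the
    intervals shrink to points. Critical points are clearly fixed. If
    $E(D\gamma)=E(\gamma)$, then neither stage changes $\gamma$, so $\gamma$ is
    geodesic on intervals whose interiors cover $S^1$. This proves (a).
    Statement (b) follows from the Arzel\`a-Ascoli theorem, the lower
    semicontinuity of $E$, and the fact that $D\gamma$ is a continuous function
    of the points $\gamma(i/N)$. In (c), we get
    $e\leq E(D\gamma)\leq E(\gamma)\leq e$ and conclude by (a).
\end{proof}

\subsection{Local homology}

For a closed geodesic $c$, put $S:=S^1\cdot c$ and $\Lambda^-:=\{E<E(c)\}$. The
local homology of $S$ is the integral singular homology
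\[
    \lochom_*(S):=H_*(\Lambda^-\cup S,\Lambda^-).
\]
The geodesic $c$ is visible if $\lochom_*(S)\neq0$, and invisible otherwise.
The next fact is well known and is usually derived from Gromoll-Meyer theory.
We include a direct proof.

\begin{lem}\label{lem:invisible}
    If $c$ is invisible, then some neighborhood of $S$ meets at most one
    component of $\Lambda^-$.
\end{lem}

\begin{proof}
    As $\lochom_1(S)=0$, the map $H_0(\Lambda^-)\to H_0(\Lambda^-\cup S)$ is
    injective. So it suffices to show that all points of $\Lambda^-$ close to
    $S$ can be joined to $S$ by a path in $\Lambda^-\cup S$. Equivalently, given
    $x_j\in\Lambda^-$ with $\dist(x_j,S)\to0$, we must join one of the $x_j$
    to $S$.

    Choose $X$ to be a neighborhood of $S$, and let $V\subset X$ be an open
    neighborhood of $S$ containing no other critical point. We claim that a
    subsequence of $(x_j)$ lies in a single component of $V\cap\Lambda^-$. Take
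    a closed neighborhood $V'\subset V$ of $S$, and an open neighborhood $U$ of
    $S$ such that $D_s(U)$ and $D_s(D(U))$ lie in $V'$ for all $s$. We may
    assume that $x_j\in U$. The orbit of $x_j$ under $D$ leaves $U$, for
    otherwise Lemma~\ref{lem:Birkhoff}(c) would give a critical point in
    $V'\cap\Lambda^-$. Let $z_j\in D(U)$ be its first point outside $U$. The
    homotopy $D_s$, applied along the orbit, joins $x_j$ to $Dz_j$ inside
    $V\cap\Lambda^-$. By Lemma~\ref{lem:Birkhoff}(b), a subsequence of $(z_j)$
    converges to some $z\in V'\setminus U$. This point is not critical and
    $E(z)\leq E(c)$, so $Dz=\lim Dz_j$ belongs to $V'\cap\Lambda^-$. The
    component of $Dz$ in $V\cap\Lambda^-$ is open, and the claim follows.

    Apply the claim to successive subsequences, with $V$ shrinking to $S$. By
    concatenation we get a path $\alpha:[0,1)\to\Lambda^-$ that starts at some
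    $x_j$ and satisfies $\dist(\alpha(t),S)\to0$ as $t\to1$. We may assume that
    $\alpha$ stays in a neighborhood admitting a retraction $\pi$ onto the
    circle $S$. Write $\pi(\alpha(t))=\theta(t)\cdot\pi(\alpha(0))$ with
    $\theta:[0,1)\to\R$ continuous and $\theta(0)=0$. Then the path
    $(-\theta(t))\cdot\alpha(t)$ starts at $x_j$, stays in $\Lambda^-$, and
    converges to $\pi(\alpha(0))\in S$.
\end{proof}

\section{Proof of the barrier theorem}\label{se:barrier}

Let $K$ be a barrier and fix $p\in K$. For $n\geq1$, we split the loops of
$\Lambda_n$ that are disjoint from $K$ into two sets: $P_n$ consists of those
whose winding number around $p$ is zero, and $Q_n$ of the others. These sets
are open and disjoint. They are non-empty, as small and large circles around
$0$ show. We define
\[
    e_n:=\inf_\beta\ \max_{t\in[0,1]}E(\beta(t)),
\]
where $\beta$ ranges over the paths in $\Lambda_n$ from the closure
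$\overline{P_n}$ to the closure $\overline{Q_n}$.

Each such path has a subpath, still from $\overline{P_n}$ to $\overline{Q_n}$,
all of whose loops meet $K$. Indeed, stop at the first time $t_1$ at which
$\beta$ is in $\overline{Q_n}$, and start at the last time $t_0\leq t_1$ at
which it is in $\overline{P_n}$. Since $P_n$ and $Q_n$ are open and disjoint,
$\beta([t_0,t_1])$ avoids both.

\begin{lem}\label{lem:minmax}
    For every $n\geq1$, there exist
    \begin{enumerate}[(i)]
        \item loops $a\in\overline{P_n}$ and $b\in\overline{Q_n}$ of energy
            strictly less than $e_n$,
        \item a visible closed geodesic of degree $n$ and energy $e_n$ that
            meets $K$.
    \end{enumerate}
\end{lem}

\begin{proof}
    By completeness, we can choose the set $X$ of Section~\ref{se:Birkhoff} so
    that its interior contains every loop of energy less than $e_n+1$ that
    meets $K$.

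    If $\gamma\in X$ is disjoint from $K$, then so is every $D_s\gamma$.
    Otherwise, at the first time $s$ at which $D_s\gamma$ meets $K$, one of the
    inserted segments would graze $K$ while having its endpoints outside $K$.
    Hence $D$ sends $P_n\cap X$ into $P_n$, and by continuity it sends
    $\overline{P_n}\cap\operatorname{Int}X$ into $\overline{P_n}$. The same
    holds for $Q_n$.

    The closed geodesics of degree $n$ and energy $e_n$ that meet $K$ form a
    compact set, by Lemma~\ref{lem:Birkhoff}. This set is therefore a finite
    union of critical circles $S_1,\dots,S_r$, with $r\geq0$. None of these
    geodesics grazes $K$, so the $S_i$ have pairwise disjoint open
    neighborhoods $W_i$ that avoid $\overline{P_n}\cup\overline{Q_n}$. By
    Lemma~\ref{lem:invisible}, we can arrange that $W_i$ meets at most one
    component of $\{E<e_n\}$ whenever $S_i$ is invisible. Put
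    \[
        \Omega:=\{E<e_n\}\cup W_1\cup\dots\cup W_r .
    \]
    There is $\eta\in(0,1)$ such that $D\gamma\in\Omega$ for every
    $\gamma\in\Lambda_n$ that meets $K$ and has energy less than $e_n+\eta$.
    Otherwise, Lemma~\ref{lem:Birkhoff}(c) would give a sequence
    $D\gamma_j\notin\Omega$ converging to a point of some $S_i$.

    Take a path $\beta$ from $\overline{P_n}$ to $\overline{Q_n}$ whose loops
    all meet $K$ and have energy less than $e_n+\eta$. Then $D\circ\beta$ is a
    path in $\Omega$ from some $a\in\overline{P_n}$ to some
    $b\in\overline{Q_n}$. Its endpoints lie in no $W_i$, which proves (i).

    By definition of $e_n$, the component of $a$ in $\{E<e_n\}$ does not
    contain $b$. If no $S_i$ were visible, the union of this component with the
    $W_i$ that meet it would be open and closed in $\Omega$, and would contain
    $a$ but not $b$. The path $D\circ\beta$ rules this out, which proves (ii).
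\end{proof}

\begin{lem}\label{lem:decrease}
    For every $n\geq1$, we have $e_{mn}<m^2e_n$ for all large $m$.
\end{lem}

\begin{proof}
    Take $a$ and $b$ from Lemma~\ref{lem:minmax} and put
    $e:=\max(E(a),E(b))<e_n$. Iteration is continuous and multiplies winding
    numbers by $m$, so $a^m\in\overline{P_{mn}}$ and $b^m\in\overline{Q_{mn}}$.

    Choose smooth paths $u$ from $a(0)$ to $b(0)$ and $v$ from $b(0)$ to $a(0)$
    such that the loop $uv$ has degree $2n$. Since $\pi_1(M)\simeq\Z$, there are
    homotopies of $H^1$-paths with fixed endpoints
    \[
        aa\simeq uv,\qquad au\simeq ub,\qquad vu\simeq bb,
    \]
    which we fix independently of $m$. We read a word of $m$ letters as the
    loop that runs through each letter in time $1/m$. Its energy is $m$ times
    the sum of the energies of the letters. Applying our three homotopies to
    two cyclically adjacent letters at a time, we obtain a path in
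    $\Lambda_{mn}$:
    \[
        a^m\ \to\ a^{m-2}uv\ \to\ a^{m-3}ubv\ \to\ \cdots\ \to\
        ub^{m-2}v\ \to\ b^m .
    \]
    At every moment, all but at most three of the letters equal $a$ or $b$, and
    the total energy of the others is bounded by a constant $C$ independent of
    $m$. Hence $e_{mn}\leq m(me+C)$, which is less than $m^2e_n$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
    By Lemma~\ref{lem:decrease}, the sequence $e_n/n^2$ has no smallest term,
    so it takes infinitely many values. By Lemma~\ref{lem:minmax}, each value
    is the ratio \eqref{eq:ratio} of a visible non-contractible closed geodesic
    that meets $K$. Geodesics with different ratios are distinct.
\end{proof}

\section{Contractible or intersecting geodesics}\label{se:contractible}

\begin{proof}[Proof of Theorem~\ref{thm:main} in cases
    \ref{it:contractible}--\ref{it:two}]
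    Let $K$ be the image of the given geodesic, or the union of the images of
    the two given geodesics. We check that $K$ is a barrier. If a curve crosses
    an arc of $K$ transversally at an interior time, then every uniformly close
    curve meets that arc, so the curve does not graze $K$.

    A geodesic segment with endpoints outside $K$ cannot be tangent to a given
    geodesic, since it would then lie in $K$. So if it meets $K$, it has a
    transverse crossing. A non-contractible closed geodesic that meets $K$
    either has a transverse crossing, or has the same underlying prime geodesic
    as a given one. In case~\ref{it:contractible}, the latter is excluded by
    the degree. In cases \ref{it:self} and \ref{it:two}, the geodesic then runs
    through the given intersection point, where it crosses the other branch
    transversally. Thus Theorem~\ref{thm:barrier} applies.
\end{proof}

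In the remaining cases, we may therefore assume that all prime closed geodesics
are simple and non-contractible, and that distinct ones are disjoint.

\section{A geodesic of non-zero average index}\label{se:mind}

We call a non-empty compact domain $K\subset M$ with smooth boundary
\emph{concave} if the curvature vector of $\partial K$ vanishes nowhere and
points out of $K$.

\begin{lem}\label{lem:concave}
    A concave domain is a barrier.
\end{lem}

\begin{proof}
    A curve that meets the interior of $K$ does not graze $K$. So it is enough
    to see that a geodesic passing through a point of $\partial K$ at an
    interior time meets the interior of $K$. This is clear if it is transverse
    to $\partial K$. Otherwise, write $K=\{f\geq0\}$ with $\ud f\neq0$ on
    $\partial K$, and let $\sigma$ parametrize $\partial K$ by arc length near
    that point. Differentiating $f\circ\sigma=0$ twice gives
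    $\nabla^2f(\dot\sigma,\dot\sigma)=-\ud f(\nabla_{\dot\sigma}\dot\sigma)>0$.
    Hence $f$ takes positive values along the tangent geodesic.
\end{proof}

Let $c$ be a simple closed geodesic of length $\ell$, parametrized here by arc
length on $T:=\R/\ell\Z$. A \emph{collar} of $c$ is a neighborhood with
coordinates $(t,s)\in T\times[-\varepsilon,\varepsilon]$ in which $c$ is the
circle $\{s=0\}$ and the metric reads
\[
    A(t,s)^2\,\ud t^2+B(t,s)^2\,\ud s^2,\qquad
    A,B>0,\qquad \partial_sA\neq0\ \text{ for } s\neq0 .
\]
The circles $\{s=\mathrm{const}\}$, called leaves, have curvature vector
\begin{equation}\label{eq:curvature}
    -\frac{\partial_sA}{AB^2}\,\partial_s .
\end{equation}
The sign of $\partial_sA$ is constant on each side of $c$. As in \cite{Son23},
we call the collar \emph{expanding} if these vectors point away from $c$ on
both sides, \emph{contracting} if they point towards $c$ on both sides, and
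\emph{mixed} otherwise.

\begin{lem}\label{lem:collar}
    Every simple closed geodesic $c$ has a collar. If some iterate of $c$ has
    non-zero index, then $c$ has an expanding collar.
\end{lem}

\begin{proof}
    Let $\nu$ be a unit normal field along $c$. For small $w\in C^2(T)$, let
    $k(w)\in C^0(T)$ be the geodesic curvature of the curve
    $c_w(t):=\exp_{c(t)}(w(t)\nu(t))$, counted positively in the direction of
    $-\nu$. The map $k$ is smooth, $k(0)=0$, and its differential at $0$ is the
    Jacobi operator $Lw=-w''-Gw$, where $G$ is the Gauss curvature along $c$.
    The lowest eigenvalue $\mu$ of $L$ is simple and has an eigenfunction
    $\varphi>0$, which we normalize by $\int\varphi^2=1$.

    We look for a smooth family $w_s$ with $w_0=0$ and
    $\partial_sw_s|_{s=0}=\varphi$, such that $k(w_s)$ vanishes nowhere for
    small $s\neq0$. If $\mu\neq0$, we take $w_s:=s\varphi$, for which
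    $k(w_s)=s\mu\varphi+O(s^2)$. If $\mu=0$, then $L$ has kernel $\R\varphi$
    and image $\varphi^\perp$, and the constant $1$ is not in this image. So
    the map
    \[
        F(w,h):=\Big(k(w)-h,\ \int w\varphi\Big)\in C^0(T)\times\R,
    \]
    defined near the origin of $C^2(T)\times\R$, has an invertible differential
    there. The inverse function theorem gives a curve
    $(w_s,h_s):=F^{-1}(0,s)$, whose velocity at $s=0$ is $(\varphi,0)$. The
    function $w_s(t)$ is smooth in $(t,s)$ because it solves the ordinary
    differential equation $k(w_s)=h_s$. The constant $h_s$ is non-zero for
    small $s\neq0$, since otherwise closed geodesics $c_{w_s}$ would accumulate
    on $c$.

    As $\varphi>0$, the curves $c_{w_s}$ foliate a neighborhood of $c$. We
    extend the coordinate $t$ from $c$ so that it is constant along their
    orthogonal trajectories. By \eqref{eq:curvature}, this gives a collar,
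    which is expanding if $\mu<0$.

    Finally, by the second variation formula, $\ind(c^m)$ is the number of
    negative eigenvalues of $L$ on $m\ell$-periodic functions. The lowest
    eigenvalue of this problem has a positive eigenfunction, which cannot be
    orthogonal to $\varphi$. That eigenvalue is therefore $\mu$, and
    $\ind(c^m)\neq0$ forces $\mu<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case~\ref{it:mind}]
    The underlying prime geodesic is simple and has an iterate of non-zero
    index, so it has an expanding collar. This collar is a concave domain, and
    we conclude by Lemma~\ref{lem:concave} and Theorem~\ref{thm:barrier}.
\end{proof}

\section{Two visible geodesics}\label{se:visible}

\begin{lem}\label{lem:mixed}
    If a simple closed geodesic $c$ has a mixed collar, then every closed
    geodesic $\gamma$ with the same image as $c$ is invisible.
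\end{lem}

\begin{proof}
    Replacing $s$ by $-s$ if necessary, we may assume that $A$ is strictly
    increasing in $s$. Taking $(1-e^{-\lambda s})/\lambda$ as a new coordinate
    in place of $s$ preserves this property and changes $B$ into
    $e^{\lambda s}B$. By choosing $\lambda$ large, we may thus assume that $B$
    is increasing in $s$ as well. Then, for a small $\delta>0$, the
    translations
    \[
        \tau_u(t,s):=(t,s-u),\qquad |s|<\delta,\quad 0\leq u\leq\delta,
    \]
    do not increase the length of any tangent vector. For $u>0$, they strictly
    shorten the non-zero vectors tangent to $c$.

    Put $S:=S^1\cdot\gamma$ and $\Lambda^-:=\{E<E(\gamma)\}$, and let $V^-$ be
    the set of loops of $\Lambda^-$ contained in $\{|s|<\delta\}$. By excision,
    the inclusion
    \[
        (V^-\cup S,V^-)\hookrightarrow(\Lambda^-\cup S,\Lambda^-)
    \]
    induces an isomorphism in homology. Composing loops with $\tau_u$ deforms
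    this inclusion, through maps of pairs, into a map with values in
    $\Lambda^-$. The isomorphism is therefore zero, and $\lochom_*(S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case~\ref{it:visible}]
    Let $c_1$ and $c_2$ be the prime geodesics underlying the two visible ones.
    They are simple, disjoint and non-contractible, so they bound a compact
    annulus. By Lemma~\ref{lem:collar} they have collars, which we shrink until
    they are disjoint. By Lemma~\ref{lem:mixed}, neither collar is mixed. If
    one is expanding, it is a concave domain. If both are contracting, we remove
    their interiors from the annulus. What remains is bounded by two leaves
    whose curvature vectors point towards $c_1$ and $c_2$ respectively, so it
    is a concave domain. In both situations, Lemma~\ref{lem:concave} and
    Theorem~\ref{thm:barrier} finish the proof.
\end{proof}

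\end{document}
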